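\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}

\begin{document}
\title[Symmetrization by one truncation]{Sobolev Inequalities:
Symmetrization by One Truncation and Fubini's Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{Mathematics Subject Classification: 46E30, 26D10.}

\begin{abstract}
We give a short proof of the symmetrization by truncation theorem of
Mart\'{\i}n, Milman and Pustylnik. It consists of one truncation estimate
followed by a change in the order of integration. The argument covers all
rearrangement invariant spaces at once, and the constants it gives are optimal.
\end{abstract}
\maketitle

\section{Introduction}

Sobolev inequalities of weak type are stronger than they look. Let $n\geq2$ and
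$n'=n/(n-1)$. Maz'ya's truncation method (cf. \cite{Ma}, \cite{BCLS},
\cite{Ha}) turns the embedding of $W_0^{1,1}(\R^n)$ into $L^{n',\infty}$ into
the Gagliardo--Nirenberg inequality, and even into the embedding into $L^{n',1}$
due to Alvino \cite{Al} and Poornima \cite{Po}.

For general rearrangement invariant (r.i.) norms one works with the decreasing
rearrangement $f^*$ and its average $f^{**}(s)=\frac1s\int_0^sf^*(r)\,dr$. Two
classical tools are the inequality of Maz'ya and Talenti (cf. \cite{Ma},
\cite{Ta})
\begin{equation}\label{talenti}
s^{1-1/n}(-f^*)'(s)\leq c_n\frac{d}{ds}\int_{\{|f|>f^*(s)\}}|\nabla f|\,dx,
\end{equation}
and the oscillation inequality (cf. \cite{Ko}, \cite{BMR})
\begin{equation}\label{pointwise}
f^{**}(s)-f^*(s)\leq c_ns^{1/n}|\nabla f|^{**}(s).
\end{equation}
The average on the right of (\ref{pointwise}) causes a loss in spaces close to
$L^1$. Mart\'{\i}n, Milman and Pustylnik \cite[Theorem 1]{MMP} overcame this
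with the equivalence stated below. The purpose of this note is to prove it in a
simpler way.

We write $\lambda_f(a)=|\{|f|>a\}|$ and normalize the Lorentz norms by
\[
\|f\|_{L^{n',\infty}}=\sup_{a>0}a\,\lambda_f(a)^{1/n'},\qquad
\|f\|_{L^{n',1}}=\int_0^\infty\lambda_f(a)^{1/n'}da .
\]

\begin{theorem}\label{main}
The following four assertions are equivalent.\footnote{As in \cite{MMP}, the
embeddings are read as inequalities with only the gradient on the right. A bound
by $\|f\|_{L^1}+\|\nabla f\|_{L^1}$ says the same thing: apply it to $f(Rx)$ and
let $R\to\infty$.}
\begin{enumerate}
\item[(i)] $W_0^{1,1}(\R^n)\subset L^{n',\infty}(\R^n)$, that is, for some $c$,
\begin{equation}\label{weak}
\|f\|_{L^{n',\infty}}\leq c\,\|\nabla f\|_{L^1},\qquad f\in W_0^{1,1}(\R^n).
\end{equation}
\item[(ii)] For some $c$, all $t>0$ and all $f\in C_0^\infty(\R^n)$,
\begin{equation}\label{integrated}
\int_0^ts^{-1/n}[f^{**}(s)-f^*(s)]\,ds\leq cn\int_0^t|\nabla f|^*(s)\,ds.
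\end{equation}
\item[(iii)] For each r.i. space $X$ with lower Boyd index $\alpha_X>0$ there is
a constant $C_X$ such that
\begin{equation}\label{ri}
\big\|s^{-1/n}[f^{**}(s)-f^*(s)]\big\|_X\leq C_X\|\nabla f\|_X,
\qquad f\in C_0^\infty(\R^n).
\end{equation}
\item[(iv)] $W_0^{1,1}(\R^n)\subset L^{n',1}(\R^n)$, that is, for some $c$,
\begin{equation}\label{strong}
\|f\|_{L^{n',1}}\leq c\,\|\nabla f\|_{L^1},\qquad f\in W_0^{1,1}(\R^n).
\end{equation}
\end{enumerate}
Moreover, (\ref{weak}), (\ref{integrated}) and (\ref{strong}) are equivalent for
each fixed $c$. They imply (\ref{ri}) with $C_X=cn$ for every r.i. space $X$,
whatever its Boyd indices.
\end{theorem}

Let us compare the available proofs. In \cite{MMP} one shows that $f^*$ is
locally absolutely continuous, derives (\ref{talenti}), and reaches (ii) after
two integrations by parts (cf. also \cite[Section 5.2]{Mi}). Since the integrand
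on the left of (\ref{integrated}) need not be decreasing, (iii) then requires a
lemma on Hardy operators, and this is where $\alpha_X>0$ is used. Mart\'{\i}n and
Milman \cite{MM1}, working on domains, removed that restriction by means of a
lemma, which they trace to Cianchi, that combines (\ref{pointwise}) with
(\ref{integrated}). In \cite[Section 3]{MM2} they obtained (\ref{pointwise}) and
(\ref{integrated}) from the Gagliardo--Nirenberg inequalities by cutting $f$ at
height $f^*(t)$ and using formulae from interpolation theory. The shortest route
we know through the literature thus has four stages: prove (iv) by truncation,
truncate again to get (ii), prove (\ref{pointwise}), and apply the lemma of
\cite{MM1}.

Here these stages are replaced by a single estimate. When we add up the
truncations of $f$ we keep the weight $\lambda_f(|f(x)|)^{1/n}$ next to the
gradient. Fubini's theorem then bounds the integral of the oscillation over an
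\emph{arbitrary} set, and (ii), (iii) and (iv) are read off from that bound. We
do not differentiate $f^*$ or integrate by parts. Nor do we use
(\ref{talenti}), (\ref{pointwise}), the co-area formula, the
P\'olya--Szeg\H{o} principle, or any Hardy inequality.

The ingredients have clear precedents, and only their combination is offered as
new. The truncations are Maz'ya's. Lemma \ref{slice} is, formally, an integrated
version of (\ref{talenti}). A gradient weighted by a power of the distribution
function, with a proof by thin slices, occurs in the superlevel Sobolev
inequality of Kangasniemi and Onninen, which bounds $\|f\|_{L^\infty}$ (cf. the
account in \cite[Section 4]{HH}). Pointwise estimates that yield all r.i. norms
were obtained by Rakotoson \cite{Ra} through relative rearrangements. The
splitting in Lemma \ref{sets} is the usual one for the couple $(L^1,L^\infty)$.

Section \ref{sec2} contains the truncation argument, Section \ref{sec3} the
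proof of Theorem \ref{main}, and Section \ref{sec4} the resulting inequality with
its best constant.

As in \cite{MMP}, r.i. spaces are Banach function spaces with the Fatou property.
We use the same letter for $X$ and for its representation on $(0,\infty)$, so
that $\|g\|_X=\|g^*\|_X$. The only fact we need about them is the
Hardy--Littlewood--P\'olya principle \cite[Chapter 2, Theorem 4.6]{BS}, also used
in \cite{MMP}:
\begin{equation}\label{HLP}
\int_0^th^*(s)\,ds\leq\int_0^tg^*(s)\,ds\ \text{ for all }t>0
\quad\Longrightarrow\quad\|h\|_X\leq\|g\|_X .
\end{equation}

\section{Symmetrization by One Truncation}\label{sec2}

Throughout this section we assume (\ref{weak}), fix $f\in C_0^\infty(\R^n)$, and
put
\[
\lambda=\lambda_f,\qquad m(x)=\lambda(|f(x)|),\qquad
h(s)=s^{-1/n}[f^{**}(s)-f^*(s)].
\]
We shall use two elementary properties of the rearrangement of an integrable
function $u$. For $s>0$ and $a\geq0$,
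\begin{gather}
u^*(s)\leq a\iff\lambda_u(a)\leq s,\label{inverse}\\
s[u^{**}(s)-u^*(s)]=\int_{\R^n}(|u|-u^*(s))_+\,dx
=\int_{u^*(s)}^\infty\lambda_u(a)\,da.\label{cake}
\end{gather}
The first follows from the definition of $u^*$ and the right continuity of
$\lambda_u$. For the second, write the left side as
$\int_0^\infty(u^*(r)-u^*(s))_+\,dr$ and use equimeasurability and the layer cake
formula.

\subsection{The weighted inequality}

\begin{lemma}\label{slice}
For every $a\geq0$,
\[
\int_a^\infty\lambda(b)\,db\leq c\int_{\{|f|>a\}}m^{1/n}|\nabla f|\,dx.
\]
\end{lemma}

\begin{proof}
Let $\varepsilon>0$ and $a_j=a+j\varepsilon$. For $j\geq1$ let
$A_j=\{a_{j-1}<|f|\leq a_j\}$. The truncation
$v_j=\min\{(|f|-a_{j-1})_+,\varepsilon\}$ is Lipschitz with compact support, so it
belongs to $W_0^{1,1}(\R^n)$. It equals $\varepsilon$ on $\{|f|>a_j\}$, and
$|\nabla v_j|\leq|\nabla f|\chi_{A_j}$ a.e. Hence (\ref{weak}) gives
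\[
\varepsilon\,\lambda(a_j)^{1-1/n}\leq c\int_{A_j}|\nabla f|\,dx.
\]
Multiply by $\lambda(a_j)^{1/n}$, which is at most $m^{1/n}$ on $A_j$, and sum
over $j$. Since $\lambda$ is non-increasing,
\[
\int_{a+\varepsilon}^\infty\lambda(b)\,db
\leq\sum_{j\geq1}\varepsilon\,\lambda(a_j)
\leq c\int_{\{|f|>a\}}m^{1/n}|\nabla f|\,dx.
\]
Now let $\varepsilon\to0$.
\end{proof}

\subsection{The oscillation inequality on arbitrary sets}

\begin{lemma}\label{sets}
For every measurable $E\subset(0,\infty)$ of measure $t\in(0,\infty)$,
\[
\int_Eh(s)\,ds\leq cn\int_0^{t/n}|\nabla f|^*(s)\,ds.
\]
\end{lemma}

\begin{proof}
Let $g=|\nabla f|$ and $H_s=\{|f|>f^*(s)\}$. By (\ref{cake}) and Lemma
\ref{slice} with $a=f^*(s)$,
\begin{equation}\label{kernel}
h(s)\leq c\,s^{-1-1/n}\int_{H_s}m^{1/n}g\,dx.
\end{equation}
By (\ref{inverse}) we have $|H_s|\leq s$, and $m\leq s$ on $H_s$. Put
$\tau=g^*(t/n)$ and insert $g\leq\tau+(g-\tau)_+$ in (\ref{kernel}). This gives
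\[
h(s)\leq c\tau+c\,s^{-1-1/n}\int_{\{m\leq s\}}m^{1/n}(g-\tau)_+\,dx.
\]
Integrate over $s\in E$. Since $m^{1/n}\int_m^\infty s^{-1-1/n}ds=n$ when $m>0$,
and points with $m=0$ contribute nothing, Fubini's theorem yields
\[
\int_Eh(s)\,ds\leq c\tau t+cn\int_{\R^n}(g-\tau)_+\,dx
=cn\int_0^{t/n}g^*(s)\,ds.
\]
The equality is (\ref{cake}) for $u=g$ and $s=t/n$.
\end{proof}

\begin{remark}
The right side of (\ref{kernel}) is $c$ times a positive \emph{linear} operator
applied to $|\nabla f|$. For fixed $f$ this operator has norm at most $1$ on
$L^\infty$ and at most $n$ on $L^1$, which explains why Boyd indices play no role.
It is a version on $\R^n$ of the operator
$g\mapsto s^{-1-1/n}\int_0^sr^{1/n}g(r)\,dr$, known to be bounded on every r.i.
space (cf. \cite{MP}, \cite{MM1}). Replacing $m$ by $s$ in (\ref{kernel}) gives
(\ref{pointwise}) with $c_n=c$, but destroys the $L^1$ bound.
\end{remark}

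\section{Proof of Theorem \ref{main}}\label{sec3}

\begin{proof}
For $f\in C_0^\infty(\R^n)$ we keep the notation $\lambda$ and $h$.

$(i)\rightarrow(ii)$. Take $E=(0,t)$ in Lemma \ref{sets}.

$(i)\rightarrow(iii)$. We have $\int_0^th^*=\sup_{|E|=t}\int_Eh$ (cf.
\cite[Chapter 2, Proposition 3.3]{BS}). Therefore Lemma \ref{sets} gives
$\int_0^th^*\leq cn\int_0^t|\nabla f|^*$ for all $t>0$. By (\ref{HLP}),
$\|h\|_X\leq cn\|\nabla f\|_X$ for every r.i. space $X$.

$(ii)\rightarrow(iv)$ and $(iii)\rightarrow(iv)$. Let $t\to\infty$ in (ii), or
take $X=L^1$ (for which $\alpha_X=1$) and $c=C_{L^1}/n$ in (iii). In both cases
$\int_0^\infty h\leq cn\|\nabla f\|_{L^1}$. On the other hand, (\ref{cake}),
(\ref{inverse}) and Fubini's theorem give
\[
\int_0^\infty h(s)\,ds
=\int_{\{\lambda>0\}}\lambda(a)\int_{\lambda(a)}^\infty s^{-1-1/n}ds\,da
=n\|f\|_{L^{n',1}}.
\]
This is (\ref{strong}) for $f\in C_0^\infty(\R^n)$. For a general
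$f\in W_0^{1,1}(\R^n)$ choose $f_k\in C_0^\infty(\R^n)$ with $f_k\to f$ a.e. and
$\nabla f_k\to\nabla f$ in $L^1$. Then $\lambda_f\leq\liminf_k\lambda_{f_k}$, and
(\ref{strong}) follows from Fatou's lemma.

$(iv)\rightarrow(i)$. Since $\lambda_f$ is non-increasing,
$a\,\lambda_f(a)^{1/n'}\leq\int_0^a\lambda_f(b)^{1/n'}db\leq\|f\|_{L^{n',1}}$.

The constant $c$ is unchanged along the cycle
$(i)\rightarrow(ii)\rightarrow(iv)\rightarrow(i)$. Together with the proof of
$(i)\rightarrow(iii)$, this gives the final assertions of the theorem.
\end{proof}

\section{The Best Constant in r.i. Spaces}\label{sec4}

Theorem \ref{main} loses nothing in the constants, so it can be combined with the
sharp Gagliardo--Nirenberg inequality of Federer--Fleming and Maz'ya
(cf. \cite{Ma}),
\begin{equation}\label{GN}
\|f\|_{L^{n'}}\leq\big(n\gamma_n^{1/n}\big)^{-1}\|\nabla f\|_{L^1},
\qquad f\in W_0^{1,1}(\R^n),
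\end{equation}
where $\gamma_n$ is the volume of the unit ball.

\begin{corollary}
For every r.i. space $X$ and every $f\in C_0^\infty(\R^n)$,
\[
\big\|s^{-1/n}[f^{**}(s)-f^*(s)]\big\|_X\leq\gamma_n^{-1/n}\|\nabla f\|_X .
\]
For $X=L^1$ the constant cannot be lowered.
\end{corollary}

\begin{proof}
By (\ref{GN}) and Chebyshev's inequality, (\ref{weak}) holds with
$c=(n\gamma_n^{1/n})^{-1}$, and Theorem \ref{main} applies. Conversely, if
(\ref{ri}) holds for $X=L^1$ with constant $C$, then (\ref{weak}) holds with
$c=C/n$, by Section \ref{sec3}. Test it on
$f(x)=\min\{1,(1+\delta-|x|)_+/\delta\}$ and let $\delta\to0$. We find
$\gamma_n^{1-1/n}\leq(C/n)\,n\gamma_n$, that is, $C\geq\gamma_n^{-1/n}$.
\end{proof}

\end{document}
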